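\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\e}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\utwo}{\underline{2}}

\title{A short proof of the Fredholm theorem for Laplace-type operators
on quasi-asymptotically conical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degeratu and Mazzeo used heat kernel bounds to find weighted Sobolev and H\"older
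spaces on which a generalized Laplacian over a quasi-asymptotically conical (QAC)
space is Fredholm. We give a short proof of their theorem which uses only a Hardy
inequality, an upper bound for volumes, and local elliptic theory. It yields a
somewhat larger set of weights. We also show that the two extreme values of one
weight parameter, which the original statement allows, must be excluded.
\end{abstract}

\section{Introduction}

A Laplace-type operator $\sL=\nabla^*\nabla+\sR$ on a complete noncompact manifold
$(Z^n,g)$ usually becomes Fredholm only after weights are introduced. The model case
is the scalar Laplacian\footnote{Throughout, $\Delta=\nabla^*\nabla$ is the nonnegative
Laplacian.} on an asymptotically conical (AC) space with radial function $\rho$. This
is invertible on functions of size $\rho^\delta$ when $2-n<\delta<0$, for the simple
reason that $\rho^\delta$ is then superharmonic near infinity.

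The QAC spaces of Degeratu and Mazzeo \cite{DM}, which generalize the QALE manifolds of
Joyce \cite{Joy}, are asymptotic to cones with singular cross-sections. A QAC space of
depth $k$ carries, besides $\rho$, functions $w_1,\dots,w_k$ measuring the angular
distance to the singular strata, whose codimensions are $m_0,\dots,m_{k-1}$. For
$\tau\in\RR^k$ write $w^\tau=w_1^{\tau_1}\cdots w_k^{\tau_k}$ and
$|\tau(j)|=\tau_1+\dots+\tau_j$. Define $\nu\in\RR^k$ by $|\nu(j)|=m_{j-1}$, and let
$\utwo=(2,0,\dots,0)$. The remaining definitions are recalled in \S 2. Our aim is a
short proof of the following result.

\begin{theorem}\label{thm:main}
Let $\sL=\nabla^*\nabla+\sR$ be a generalized Laplacian on a bundle $E$ over a QAC space
$(Z,g)$. Suppose that near infinity on each end, $\sR\ge V\cdot\Id$, where
$V=-\Delta h/h$ and $h^2=\rho^aw^b$. Then
\begin{equation}\label{eq:map}
\sL\colon \rho^{\delta+\frac n2}w^{\tau+\frac\nu2}H^2(Z;E)\longrightarrow
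\rho^{\delta+\frac n2-2}w^{\tau+\frac\nu2-\utwo}L^2(Z;E)
\end{equation}
is Fredholm provided
\begin{equation}\label{eq:range}
2-n-\frac a2<\delta<\frac a2,\qquad
2-m_{j-1}-\frac{|b(j)|}2<|\tau(j)|<\frac{|b(j)|}2\quad(1\le j\le k).
\end{equation}
The parameters $a,b,\delta,\tau$ may vary from end to end.
\end{theorem}

The proof is completed in \S 6. It also covers Sobolev spaces of every order and H\"older
spaces, and shows that $\sL$ is invertible when $\sR\ge V\cdot\Id$ everywhere.

Theorem 1.2 of \cite{DM} has the same condition on $\delta$, and requires
$\utwo-\nu-\frac b2\le\tau\le\frac b2$ componentwise.\footnote{We refer to the arXiv
version. Its Theorems 1.2 and 7.2 print $\rho^aw^b$ in place of $h$ in the formula for $V$,
but the range of weights is derived for $h^2=\rho^aw^b$; see \cite[Theorem 5.5]{DM}. For the
other normalization, replace $(a,b)$ by $(2a,2b)$ in \eqref{eq:range}.}
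Adding up components, we see that this implies \eqref{eq:range} unless
\begin{equation}\label{eq:ends}
\tau_1=\frac{b_1}2\qquad\text{or}\qquad\tau_1=2-m_0-\frac{b_1}2 .
\end{equation}
At these two values the assertion is false: we show in \S 7 that $\Delta+V$ is then never
Fredholm. So Theorem~\ref{thm:main} contains the theorem of \cite{DM} for every weight
at which the latter holds.

The original proof verifies volume doubling and a Poincar\'e inequality on all balls,
deduces Gaussian heat kernel bounds from the work of Grigor'yan and Saloff-Coste
\cite{GSC}, and integrates these to estimate the Green function in a sequence of regions.
We need none of these steps. Put $\sigma=\rho w_1$; this is the scale on which $Z$
has bounded geometry. Our starting point is the Hardy inequality
\[
\int u^2\sigma^{-2}h^2\,dV\le C\int|\nabla u|^2h^2\,dV ,
\]
which follows from its one-dimensional version by a brief induction. We apply it to a
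power of the potential generated by a small ball around a point $z$. This is done twice.
The first application bounds the potential well enough wherever $\sigma$ is not small
compared with the distance to $z$. The second, with a polynomial weight centred at $z$,
absorbs the remaining region, because there the Hardy term dominates the error caused
by the weight. The value of $C$ never matters. After this we follow \cite{DM} in passing
to systems by domination and to $L^2$ by the Schur test. The sources of these techniques
are discussed in \S 7.

\section{QAC geometry}

This section fixes definitions and notation. We write $f_1\preceq f_2$ if $f_1\le Cf_2$,
and $f_1\asymp f_2$ if also $f_2\preceq f_1$. Constants may depend on $Z$, $\sL$ and the
exponents involved, but never on points, radii, domains or test functions.

\subsection{Sectors}

We state the recursive definition in terms of local product models, keeping only
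the features that we use.

\begin{definition}\label{def:qac}
A QAC space of depth $k$ and dimension $n=m_k$ is a complete, connected, noncompact
manifold $(Z,g)$ with smooth functions $\sigma=r_0,r_1,\dots,r_k=\rho$, where $\rho$ is
proper and
\begin{equation}\label{eq:r}
1\preceq r_0\preceq\dots\preceq r_k,\qquad|\nabla^ir_j|\preceq\sigma^{1-i}\quad(i\ge1),
\end{equation}
and with finitely many open subsets, called \emph{sectors}, as follows.
\begin{enumerate}
\item[(i)] A sector of \emph{type} $j\in\{0,\dots,k\}$ is identified with
\[
\{(t,y,x)\in\RR\times\RR^{n-m_{j-1}-1}\times F:\ t>t_0,\ |y|<1,\ \rho^F(x)<t\},
\qquad t_0\ge1 .
\]
If $j\ge1$, the fibre $F$ is a QAC space of depth $j-1$ with dimensions
$m_0,\dots,m_{j-1}$. If $j=0$, it is a point, with $m_{-1}=0$ and $\rho^F=0$. On the sector,
\[
g\asymp g_0:=dt^2+t^2|dy|^2+g^F,\quad|\nabla_{g_0}^ig|\preceq\sigma^{-i},\qquad
r_i\asymp\begin{cases}r_i^F(x)&\text{if }i<j,\\ t&\text{if }i\ge j.\end{cases}
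\]
\item[(ii)] Divide the part of a sector where $t>2t_0$ and $|y|<\frac12$ into the
\emph{core} $\{\rho^F<t/2\}$ and the \emph{rim} $\{\rho^F\ge t/2\}$. Outside a compact set,
the cores cover $Z$, and each rim of type $j$ is covered by cores of type less than $j$.
\end{enumerate}
We set $w_j=r_{j-1}/\rho$.
\end{definition}

This is the construction of \cite[\S\S 2.3--2.4]{DM} read in local trivializations.
There the cross-section at radius $\rho$ is a union $Y'\cup Y''$. The piece $Y'$ is a bundle
over the deepest stratum, which is compact, with fibre $\{\rho^F\le\rho\}$ in a QAC space $F$
of depth $k-1$, and the metric over it is defined by adding $g^F$ to a cone metric on the
base. Finitely many trivializations give the sectors of type $k$. The piece $Y''$, enlarged
so as to contain their rims, has depth $k-1$ and is treated in the same way. The functions
$\rho w_j$ of \cite{DM} are, by their definition, comparable to $t$ or to the corresponding
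functions on $F$, as in (i). As in \cite{DM}, strata of equal depth are taken to have equal
dimension. The bounds on derivatives are left implicit there, but are used in the local
elliptic estimates.

Since $|\nabla\rho^F|\preceq1$, there is a $c>0$ with the following property. If $z$ lies
in a core and $R\le c\rho(z)$, then $B(z,R)$ lies in the sector, inside a product of balls
of radius $CR$ in the $(t,y)$ factor and in $F$. By induction on the depth, and after
decreasing $c$, the balls
\[
B_z:=B(z,c\,\sigma(z))
\]
therefore have coordinates in which $\sigma(z)^{-2}g$ is uniformly equivalent to the
Euclidean metric, with uniformly bounded derivatives. By \eqref{eq:r} we may also assume
that $r_j\asymp r_j(z)$ on $B_z$.

\subsection{Weight functions}

A \emph{monomial} is a positive constant multiple of
\[
\phi=\rho^{e_k}\prod_{j<k}(r_j/r_{j+1})^{e_j},\qquad e_0,\dots,e_k\in\RR ,
\]
and the numbers $e_j=e_j(\phi)$ are its \emph{orders}. Orders add under multiplication.
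The monomial $\rho^\delta w^\tau$ has $e_{j-1}=|\tau(j)|$ and $e_k=\delta$. In particular
$e_j(\sigma)=1$, and $\Lambda:=\rho^nw^\nu$ has $e_j(\Lambda)=m_j$. With $W=\rho^\delta w^\tau$,
condition \eqref{eq:range} becomes
\begin{equation}\label{eq:adm}
2-m_j-e_j(h)<e_j(W)<e_j(h),\qquad0\le j\le k .
\end{equation}
Note that $W$ satisfies \eqref{eq:adm} if and only if $W^*:=\sigma^2/(\Lambda W)$ does.

On a sector of type $j$ we have
\begin{equation}\label{eq:split}
\phi\asymp t^{e_k-e_{j-1}}\phi^F(x),\qquad dV\asymp t^{n-m_{j-1}-1}\,dt\,dy\,dV_F,
\end{equation}
where $\phi^F$ is the monomial on $F$ with orders $e_0,\dots,e_{j-1}$. For $j=0$ read
$e_{-1}=0$ and $\phi^F=1$.

Let $\phi(z,R)$ be the number obtained from $\phi$ on replacing each $r_j$ by $r_j(z)+R$,
and define the \emph{centred weight} $\phi_z(z')=\phi(z,d(z,z'))$. For example,
$\sigma_z=\sigma(z)+d(z,\cdot)$. For each fixed $\e>0$,
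\begin{equation}\label{eq:centred}
|\nabla\phi_z|\preceq\phi_z/\sigma_z,\qquad\sigma\preceq\sigma_z,\qquad
\phi\asymp\phi_z\ \text{ on }\{\sigma\ge\e\sigma_z\}.
\end{equation}
Indeed, the $r_j$ are Lipschitz and $r_j\succeq\sigma$. This gives the first two bounds.
It also gives $r_j\asymp r_j(z)+d(z,\cdot)$ on the set indicated, since
$d(z,\cdot)\le\sigma/\e\preceq r_j$ there.

\subsection{Operators and function spaces}

A generalized Laplacian is an operator $\sL=\nabla^*\nabla+\sR$ on a Hermitian bundle $E$
with metric connection, where $\sR$ is a smooth self-adjoint endomorphism. We assume that
the $i$-th derivatives of $\sR$ and of the curvature of $E$ are $O(\sigma^{-2-i})$. For the
curvature this is automatic on the geometric bundles considered in \cite{DM}. For $\sR$ it
is the condition that makes $\sL$ bounded, and Theorem~\ref{thm:main} uses only the case $i=0$.

For integers $s\ge0$ and $0<\gamma<1$, the spaces $H^s_W=\rho^{\delta+n/2}w^{\tau+\nu/2}H^s$
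and $\sC^{s,\gamma}_W=\rho^\delta w^\tau\sC^{s,\gamma}$ have the scale-invariant norms
\[
\|u\|_{H^s_W}^2=\sum_{i\le s}\int|\sigma^i\nabla^iu|^2\,W^{-2}\Lambda^{-1}\,dV,\qquad
\|u\|_{\sC^{s,\gamma}_W}=\sup_z\,W(z)^{-1}\|u\|_{\sC^{s,\gamma}(B_z,\,\sigma(z)^{-2}g)} .
\]
Sobolev spaces of other real orders are defined by interpolation and duality. Under the
$L^2(dV)$ pairing, the dual of $H^s_W$ is $\sigma^{-2}H^{-s}_{W^*}$. Cutting off in $\rho$
shows that $\sC_0^\infty$ is dense in $H^s_W$. Interior elliptic estimates on the balls $B_z$
give, for integers $s\ge0$,
\begin{equation}\label{eq:local}
\|u\|_{H^{s+2}_W}\preceq\|\sigma^2\sL u\|_{H^s_W}+\|u\|_{H^0_W},\qquad
\|u\|_{\sC^{s+2,\gamma}_W}\preceq\|\sigma^2\sL u\|_{\sC^{s,\gamma}_W}+\sup|u|/W,
\end{equation}
whenever the right side is finite.

\section{Geometric estimates}

We need two facts about the global geometry of $Z$. Both are proved by induction on the
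depth, using \eqref{eq:split}.

\subsection{The Hardy inequality}

\begin{lemma}\label{lem:hardy}
If $e_j(\phi)+m_j>2$ for $0\le j\le k$, then every compactly supported Lipschitz function
$u$ satisfies
\[
\int u^2\sigma^{-2}\phi\,dV\preceq\int|\nabla u|^2\phi\,dV .
\]
\end{lemma}

\begin{proof}
Call a set \emph{controlled} if the integral of $u^2\sigma^{-2}\phi$ over it is bounded by a
multiple of the right side. Let $N=n+e_k>2$. Integration by parts gives
\[
(N-2)\int_{t_0}^\infty u^2\,t^{N-3}\,dt\le2\int_{t_0}^\infty|u\,\partial_tu|\,t^{N-2}\,dt ,
\]
since the boundary term has the favourable sign. By Cauchy--Schwarz, sectors of type $0$
are controlled. There is at least one such sector, by Definition~\ref{def:qac}(ii). Every
compact set lies in a bounded connected smooth domain meeting that sector, so the ordinary
Poincar\'e inequality on this domain shows that compact sets are controlled.

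Now take a sector of type $j\ge1$, and suppose that all cores of lower type are controlled.
Then so is its rim. Let $\theta$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on
$[\frac34,\infty)$. For fixed $(t,y)$, apply the lemma on $F$, with the weight $\phi^F$, to
the function $\theta(\rho^F/t)\,u(t,y,\cdot)$. Integrating in $(t,y)$ and using
\eqref{eq:split}, we obtain
\[
\int_{\mathrm{core}}u^2\sigma^{-2}\phi\,dV\preceq
\int|\nabla u|^2\phi\,dV+\int_{\mathrm{rim}}u^2\,t^{-2}\phi\,dV .
\]
Since $\sigma\preceq t$, this core is controlled as well. The cores and a compact set cover $Z$.
\end{proof}

\subsection{The volume of balls}

\begin{lemma}\label{lem:vol}
If $e_j(\phi)+m_j>0$ for $0\le j\le k$, then
\[
\int_{\{\rho\le R\}}\phi\,dV\preceq R^{n+e_k}\quad(R\ge1),\qquad
\int_{B(z,R)}\phi\,dV\preceq R^n\phi(z,R)\quad(R>0).
\]
\end{lemma}

\begin{proof}
By induction, the integral of $\phi^F$ over $\{\rho^F<t\}$ is $\preceq t^{m_{j-1}+e_{j-1}}$.
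So each sector contributes at most a multiple of $\int_1^{CR}t^{n+e_k-1}dt$ to the first
integral, and the first bound follows.

If $R\ge c\rho(z)$, then $B(z,R)\subset\{\rho\le CR\}$ and $\phi(z,R)\asymp R^{e_k}$, so the
second bound follows from the first. Let $R<c\rho(z)$. The bound is clear for $z$ in a
compact set, so let $z=(t,y,x)$ lie in a core of type $j$. Then $B(z,R)$ lies in a product
of balls, and by induction the integral is at most a multiple of
\[
t^{e_k-e_{j-1}}R^{n-m_{j-1}}\cdot R^{m_{j-1}}\phi^F(x,R)\asymp R^n\phi(z,R).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:int}
If $\phi,\xi$ are monomials with $e_j(\phi)+m_j>0$ and $e_j(\xi)<0$ for $0\le j\le k$, then
\[
\int\frac{\phi}{\phi_z}\,\xi_z\,\sigma_z^{-n}\,dV\preceq\xi(z).
\]
\end{corollary}

\begin{proof}
Choose $\eta>0$ so that all orders of $\sigma^\eta\xi$ are nonpositive. Adding the same
positive number to all the $r_j$ increases $\rho$ and, up to a constant factor, each ratio
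$r_j/r_{j+1}$. Hence $\sigma_z^\eta\xi_z\preceq\sigma(z)^\eta\xi(z)$. For $i\ge1$ let
$R=2^i\sigma(z)$. The shell $\{R/2\le\sigma_z<R\}$ lies in $B(z,R)$, and on it
$\phi_z\asymp\phi(z,R)$. By Lemma~\ref{lem:vol} it contributes at most a multiple of
$2^{-i\eta}\xi(z)$. Now sum over $i$.
\end{proof}

\section{Estimates on the Green operator}

We now come to the main step, which concerns scalar equations only. Fix a monomial $h$,
let $V=-\Delta h/h$, and put
\[
L=\sigma^2h^{-1}(\Delta+V)h=\sigma^2h^{-2}\nabla^*h^2\nabla,\qquad
d\omega=\sigma^{-2}h^2\,dV,\qquad\kappa=\sigma^{n-2}h^2 .
\]
Thus $\omega(B_z)\asymp\kappa(z)$. Let $\Omega\subset Z$ be any bounded smooth domain. For
a bounded function $f$, let $Gf$ be the solution of $Lu=f$ in $\Omega$ with $u=0$ on
$\partial\Omega$, extended by zero to a Lipschitz function on $Z$. The operator $G$ is
symmetric with respect to $\omega$ and preserves positivity.

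\begin{proposition}\label{prop:key}
Let $\psi$ be a monomial with $2-m_j-2e_j(h)<e_j(\psi)<0$ for $0\le j\le k$. Then
$G\psi\preceq\psi$, with a constant independent of $\Omega$.
\end{proposition}

The proof uses two inequalities for $u=Gf$, where $f\ge0$. The first is local. The standard
mean value inequality \cite[Theorem 4.1]{HL} says that a nonnegative $H^1$ function satisfying
$-\partial_i(a^{ij}\partial_ju)\le f$ weakly in the Euclidean unit ball, with bounded and
uniformly elliptic coefficients, is at most $C(\|u\|_{L^1}+\|f\|_{L^\infty})$ on the ball of
radius $\frac12$. Our $u$ is nonnegative and satisfies $Lu\le f$ weakly on all of $Z$, so
rescaling gives
\begin{equation}\label{eq:mv}
u(z)\preceq\frac1{\kappa(z)}\int_{B_z}u\,d\omega+\sup_{B_z}f .
\end{equation}
The second is global.

\begin{lemma}\label{lem:energy}
Suppose that $2e_j(h)+m_j>2$ for $0\le j\le k$, and fix $p\ge2$. Then for $f\ge0$, $u=Gf$,
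and every positive locally Lipschitz function $\Phi$,
\begin{equation}\label{eq:energy}
\int u^p\Phi^2\,d\omega\preceq\int fu^{p-1}\Phi^2\,d\omega+\int u^p\sigma^2|\nabla\Phi|^2\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
Test the equation against $u^{p-1}\Phi^2$. With $v=u^{p/2}$, the result is
\[
\int fu^{p-1}\Phi^2\,d\omega=\int\Big(\frac{4(p-1)}{p^2}\,\Phi^2|\nabla v|^2
+\frac4p\,\Phi v\,\langle\nabla v,\nabla\Phi\rangle\Big)h^2\,dV .
\]
By Cauchy--Schwarz, the right side of \eqref{eq:energy} therefore bounds a positive multiple
of $\int|\nabla(\Phi v)|^2h^2\,dV$. Apply Lemma~\ref{lem:hardy} to $\Phi v$, with $\phi=h^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The hypothesis implies that Lemma~\ref{lem:energy} applies. Let $\frac1p+\frac1q=1$, and fix
$p\ge2$ so large that the monomials
\[
\phi=\psi^q\sigma^{-2}h^2,\qquad\xi=\psi\kappa^{1/p}
\]
satisfy the conditions of Corollary~\ref{cor:int}. This is possible because for $p=\infty$
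these strict inequalities are exactly the hypothesis.

Fix $z$. Multiplying $h$ and $\psi$ by constants affects neither $G$ nor the constants in
any of the estimates above, so we may assume $\kappa(z)=\psi(z)=1$. Let
$u=G\mathbf 1_{B_z}$. By \eqref{eq:mv} and the symmetry of $G$,
\[
G\psi(z)\preceq1+\int_{B_z}G\psi\,d\omega=1+\int u\psi\,d\omega ,
\]
so it suffices to prove that $\int u\psi\,d\omega\preceq1$.

\smallskip
\noindent\emph{Step 1: a pointwise bound.}
Taking $\Phi=1$ in \eqref{eq:energy} and using H\"older's inequality shows that $G$ is bounded
on $L^p(\omega)$. By symmetry it is bounded on $L^q(\omega)$, so $\|u\|_{L^q(\omega)}\preceq1$.
Now apply \eqref{eq:mv} and H\"older's inequality at any point $z'$. The last term of
\eqref{eq:mv} vanishes unless $B_{z'}$ meets $B_z$, in which case $\kappa(z')\asymp1$. Hence
\begin{equation}\label{eq:crude}
u\preceq\kappa^{-1/q}\quad\text{on }Z .
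\end{equation}

\smallskip
\noindent\emph{Step 2: choice of the weight.}
Put $\lambda=\psi_z\kappa_z^{-1/q}$ and $\Phi^2=\lambda\kappa_z^{p/q}$. By Young's inequality,
\begin{equation}\label{eq:young}
u\psi=\lambda\cdot\big(\kappa_z^{1/q}u\big)\cdot(\psi/\psi_z)\le u^p\Phi^2+\lambda(\psi/\psi_z)^q .
\end{equation}
Since $\sigma^{-2}h^2=\kappa\sigma^{-n}$ and $\lambda\kappa_z=\xi_z$, Corollary~\ref{cor:int} gives
\begin{equation}\label{eq:I}
\int\lambda(\psi/\psi_z)^q\,d\omega=\int\frac\phi{\phi_z}\,\xi_z\,\sigma_z^{-n}\,dV\preceq\xi(z)=1 .
\end{equation}
It remains to bound $\int u^p\Phi^2\,d\omega$, which is finite because $\Omega$ is bounded.

\smallskip
\noindent\emph{Step 3: absorption.}
On $B_z$ we have $u\preceq1$ and $\Phi\asymp1$. Also $\Phi$ is a centred weight, so
\eqref{eq:energy} and \eqref{eq:centred} give
\[
\int u^p\Phi^2\,d\omega\le C+C\int\Big(\frac\sigma{\sigma_z}\Big)^2u^p\Phi^2\,d\omega .
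\]
Choose $\e$ with $C\e^2=\frac12$. The part of the last integral where $\sigma<\e\sigma_z$ is
absorbed by the left side. On the remaining set, \eqref{eq:centred} gives
$\sigma\asymp\sigma_z$, $\kappa\asymp\kappa_z$ and $\psi\asymp\psi_z$, so by \eqref{eq:crude}
\[
(\sigma/\sigma_z)^2\,u^p\Phi^2\asymp\lambda\big(\kappa^{1/q}u\big)^p\preceq\lambda
\asymp\lambda(\psi/\psi_z)^q .
\]
Thus $\int u^p\Phi^2\,d\omega\preceq1$ by \eqref{eq:I}, and \eqref{eq:young} finishes the proof.
\end{proof}

\section{The Schur test}

We next convert Proposition~\ref{prop:key} into a priori estimates for $\sL$.

\begin{proposition}\label{prop:apriori}
Suppose that $\sR\ge V\cdot\Id$ on all of $Z$ and that $W$ satisfies \eqref{eq:adm}. If
$u\in\sC^2(\overline\Omega;E)$ vanishes on $\partial\Omega$, then, with norms taken over
$\Omega$ and constants independent of $\Omega$,
\[
\sup|u|/W\preceq\sup\sigma^2|\sL u|/W,\qquad\|u\|_{H^0_W}\preceq\|\sigma^2\sL u\|_{H^0_W}.
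\]
\end{proposition}

\begin{proof}
The function $u_\e=(|u|^2+\e^2)^{1/2}$ has $|\nabla u_\e|\le|\nabla u|$, and so
\[
u_\e\,\Delta u_\e\le\operatorname{Re}\langle\nabla^*\nabla u,u\rangle\le|\sL u|\,|u|-V|u|^2 .
\]
Dividing by $u_\e$ and letting $\e\to0$ gives Kato's inequality $(\Delta+V)|u|\le|\sL u|$ in the
weak sense. In other words $L(|u|/h)\le f$, where $f=\sigma^2|\sL u|/h$. By the maximum
principle, $|u|/h\le Gf$.

By \eqref{eq:adm}, Proposition~\ref{prop:key} applies to both $\psi=W/h$ and $\psi^*=W^*/h$.
The first estimate follows from $G\psi\preceq\psi$. For the second, since $G$ preserves
positivity, Cauchy--Schwarz gives $(Gf)^2\le G\psi\cdot G(f^2/\psi)$. Therefore
\[
\int(Gf)^2\,\frac{\psi^*}\psi\,d\omega\preceq\int\psi^*\,G(f^2/\psi)\,d\omega
=\int_\Omega\frac{f^2}\psi\,G\psi^*\,d\omega\preceq\int_\Omega f^2\,\frac{\psi^*}\psi\,d\omega .
\]
This is the claim, because $(\psi^*/\psi)\,d\omega=h^2W^{-2}\Lambda^{-1}\,dV$.
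\end{proof}

\section{Fredholm theorems}

Consider the mappings
\begin{align}
\sL&\colon H^{s+2}_W\longrightarrow\sigma^{-2}H^s_W,&&s\in\RR,\label{eq:sob}\\
\sL&\colon\sC^{s+2,\gamma}_W\longrightarrow\sigma^{-2}\sC^{s,\gamma}_W,&&s=0,1,2,\dots\label{eq:hol}
\end{align}
The case $s=0$ of \eqref{eq:sob} is \eqref{eq:map}. We first assume that the lower bound on
$\sR$ holds everywhere, and then localize to the ends.

\begin{theorem}\label{thm:iso}
Suppose that $\sR\ge V\cdot\Id$ on all of $Z$, where $V=-\Delta h/h$ for a monomial $h$, and that
$W$ satisfies \eqref{eq:adm}. Then \eqref{eq:sob} and \eqref{eq:hol} are isomorphisms.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:apriori} and \eqref{eq:local} give
$\|u\|_{H^2_W}\preceq\|\sigma^2\sL u\|_{H^0_W}$ for $u\in\sC_0^\infty$, hence for all $u\in H^2_W$.
So for $s=0$ the map \eqref{eq:sob} is injective with closed range, and the same is true for
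$W^*$. A functional annihilating the range is a section $v\in H^0_{W^*}$ with $\sL v=0$. It lies
in $H^2_{W^*}$ by \eqref{eq:local}, so it vanishes. This settles $s=0$. Positive integers $s$
follow from \eqref{eq:local}, integers $s\le-2$ by taking adjoints, and all other $s$ by
interpolating the inverses.

Next let $f\in\sigma^{-2}\sC^{s,\gamma}_W$. By Proposition~\ref{prop:apriori} and the Fredholm
alternative, the Dirichlet problem $\sL u_\Omega=f$ is solvable on each $\Omega$, and
$|u_\Omega|\preceq W$ uniformly. As $\Omega$ exhausts $Z$, Schauder estimates give a subsequence
converging to a solution $u$ with $|u|\preceq W$. By \eqref{eq:local}, $u\in\sC^{s+2,\gamma}_W$.

Finally, suppose that $\sL u=0$ and $|u|\preceq W$. For small $\e>0$, the weight
$W'=W\rho^{2\e}\sigma^{-\e}$ also satisfies \eqref{eq:adm}. The monomial
$\phi=(W/W')^2\Lambda^{-1}$ has $e_j+m_j=2\e$ for $j<k$ and $e_k+n=-2\e$. Applying
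Lemma~\ref{lem:vol} to $\rho^{3\e}\phi$ shows that the integral of $\phi$ over
$\{R/2<\rho\le R\}$ is $O(R^{-2\e})$, so $\phi$ is integrable. Thus $u\in H^0_{W'}$, and $u=0$ by
\eqref{eq:local} and the Sobolev case.
\end{proof}

\begin{theorem}\label{thm:fred}
Under the hypotheses of Theorem~\ref{thm:main}, the mappings \eqref{eq:sob} and \eqref{eq:hol}
are Fredholm. In particular, Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Number the ends by $\ell\ge1$. Cut off the $\ell$-th end along a compact hypersurface and
double it, together with $E$. After smoothing near the cut we obtain a QAC space $Z_\ell$, on
which we use the monomials $h$ and $W$ of that end. Adding a large compactly supported
function to $\sR$ produces an operator $\sL_\ell$ on $Z_\ell$ to which Theorem~\ref{thm:iso}
applies. In the same way, doubling a large compact domain in $Z$ and adding a large constant to
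$\sR$ produces an invertible operator $\sL_0$ on a closed manifold.

Choose a partition of unity $\{\chi_\ell\}_{\ell\ge0}$ on $Z$ subordinate to these pieces and
supported away from the smoothed regions. Choose similar cutoffs $\tilde\chi_\ell$, locally
constant near infinity, with $\tilde\chi_\ell\chi_\ell=\chi_\ell$. Then
$Q=\sum\tilde\chi_\ell\,\sL_\ell^{-1}\chi_\ell$ satisfies
\[
\sL Q-\Id=\sum_\ell(\sL\tilde\chi_\ell-\tilde\chi_\ell\sL_\ell)\,\sL_\ell^{-1}\chi_\ell,\qquad
Q\sL-\Id=\sum_\ell\tilde\chi_\ell\,\sL_\ell^{-1}(\chi_\ell\sL-\sL_\ell\chi_\ell).
\]
The operators in parentheses have order at most one and compactly supported coefficients. Both
errors are therefore compact, by the theorems of Rellich and Arzel\`a--Ascoli.
\end{proof}

\section{Endpoint weights and relationship to previous work}

We justify the exclusion of the weights \eqref{eq:ends}, and then compare our argument with
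earlier ones.

\subsection{The endpoint weights}

Every space of depth $k\ge1$ constructed in \cite{DM} has a sector of type $1$.

\begin{proposition}
Suppose that $Z$ has a sector of type $1$, and let $\sL=\Delta+V$ with $V=-\Delta h/h$,
$h^2=\rho^aw^b$. If \eqref{eq:ends} holds, then for $s=0$ neither \eqref{eq:sob} nor
\eqref{eq:hol} is Fredholm, whatever the other parameters.
\end{proposition}

\begin{proof}
Fix nonzero, nonnegative functions $\beta\in\sC_0^\infty((1,2)\times\{|y|<1\})$ and
$\zeta\in\sC_0^\infty((1,2))$. For large integers $N$ define, on the sector,
\[
v_N=\beta(e^{-3N}t,y)\,\zeta(N^{-1}\log\rho^F),\qquad u_N=hv_N .
\]
The supports $K_N$ of these functions are disjoint. On $K_N$ we have
$\sigma\asymp\rho^F\le e^{2N}$, and $r_j\asymp e^{3N}$ for $j\ge1$. Hence
$|\sigma^i\nabla^iv_N|\preceq1/N$ for $i\ge1$, and $\sigma^2\sL u_N=hLv_N$ is $O(h/N)$, together
with its scaled derivatives. Moreover, on $K_N$ each monomial is comparable to $\sigma^{e_0}$
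times a constant depending on $N$. Since $F$ is AC of dimension $m_0$,
\begin{equation}\label{eq:log}
\int v_N^2\,\sigma^{-m_0}\,dV\asymp Ne^{3N(n-m_0)}\asymp\int_{K_N}\sigma^{-m_0}\,dV .
\end{equation}

If $\tau_1=b_1/2$, then $e_0(h/W)=0$ and $e_0(h^2W^{-2}\Lambda^{-1})=-m_0$. It follows that
$\|\sL u_N\|\preceq N^{-1}\|u_N\|$, for the H\"older norms and, by \eqref{eq:log}, for the
Sobolev norms.

If $\tau_1=2-m_0-b_1/2$, the same inequality holds when $u_N$ is regarded as a functional on the
target and $\sL u_N$ as a functional on the domain. For Sobolev spaces this follows from the first
case applied to $W^*$. For H\"older spaces, note that $e_0(\sigma^{-2}hW)=-m_0$, pair $u_N$ with
$\sigma^{-2}Wv_N$, and use \eqref{eq:log}.

After normalizing the $u_N$, we have in each case a bounded sequence with no convergent
subsequence whose image under $\sL$, or under its adjoint, tends to zero. A Fredholm operator
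admits no such sequence.
\end{proof}

The discrepancy with \cite{DM} arises in the proof of Lemma 6.4 there. An integral of a power
of the radius is bounded by a power, but at these weights the exponent is $-1$ and a logarithm
appears.

\subsection{Other proofs of the mapping properties}

Joyce \cite[Chapter 9]{Joy} treats the scalar Laplacian on QALE manifolds using explicit barrier
functions, for a smaller set of weights. The proofs known to us that reach the range of
\cite{DM} in arbitrary depth use heat kernels. This includes the extension to warped QAC
metrics by Conlon and Rochon \cite[\S 3]{CR}, who remark that barriers would probably give fewer
weights. In our argument the potential $G\psi$ serves as a barrier throughout
\eqref{eq:range}. Sz\'ekelyhidi \cite{Sz} inverts the Laplacian on related spaces of depth one by
patching model inverses, and Kottke and Rochon \cite{KR} develop a pseudodifferential calculus
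adapted to QAC metrics. The heat kernel method also yields two-sided pointwise bounds for the
Green function, which we neither need nor recover.

\subsection{Sources of the method}

The conjugation by $h$, the reduction to a scalar operator, the Schur test and the patching over
the ends all come from \cite{DM}. We have only replaced domination of heat kernels by its
elliptic counterpart, Kato's inequality \cite{HSU}.

Combining a Hardy inequality with a weighted energy identity is Agmon's method \cite{Ag}, which
Li and Wang \cite{LW} applied to Green functions on manifolds. The work closest to \S 4 is that
of Munteanu, Sung and Wang \cite{MSW}, who estimate the Green function and solve the Poisson
equation assuming a Hardy inequality and a curvature bound at the corresponding scale. Testing
against powers of the solution is Moser's device, and $L^p$ bounds like the one in Step 1 were
derived from Hardy inequalities by Davies and Hinz \cite{DH}. Agmon's method alone gives rates
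that depend on the Hardy constant. Our contribution is Lemma~\ref{lem:hardy} for QAC spaces and
the use of conjugate exponents and centred weights in Proposition~\ref{prop:key}, which makes
the range of weights independent of that constant.

\end{document}
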